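\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Subadditivity of generalized Kodaira dimensions]{A short proof of the
subadditivity of generalized numerical Kodaira dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of He and Zhou on Kodaira
dimensions with multiplier ideal sheaves. The first, subadditivity of the
generalized numerical Kodaira dimension, is deduced directly from the original
Ohsawa--Takegoshi theorem. A single section on a fiber product, restricted to
the diagonal, takes the place of the relative Bergman metric. No positivity
theorem for direct images, optimal constant or strong openness is used. The
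second, the existence of generalized Iitaka fibrations, is proved without
Okounkov bodies or algebraic reduction.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction and background}

A \textbf{fiber space} $f:X\to Y$ is a holomorphic surjection of compact
connected complex manifolds whose fibers $X_b$ are connected. It is
\textbf{algebraic} if $X$ and $Y$ are projective. Iitaka's inequality
$\kappa(X)\geq\kappa(F)+\kappa(Y)$, for a general fiber $F$, has two numerical
analogues, due to Nakayama \cite{Nak} and, in logarithmic form, to Fujino
\cite{Fuj}. He and Zhou \cite{HZ} extended them to sections that are
integrable against a singular metric.

Let $L$ be a $\mathbb Q$-line bundle on $X$, and let $k_0$ be the least
positive integer for which $k_0L$ is a line bundle. Let $h=e^{-\varphi}$ be a
\textbf{semi-positive} singular metric on $L$, that is, one with
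plurisubharmonic (psh) local weights. The ideal sheaf $\mathcal I_k(h)$
consists of the germs $g$ for which $|g|^{2/k}e^{-\varphi}$ is locally
integrable. H\"older's inequality gives
$\mathcal I_k(h)\,\mathcal I_l(h)\subset\mathcal I_{k+l}(h)$. For a line
bundle $E$, consider
\[
 \max\Big\{\nu\in\mathbb Z\cup\{-\infty\}\ ;\
 \limsup_{k\to\infty,\ k_0\mid k}
 \frac{h^0\big(X,(k(K_X+L)+E)\otimes\mathcal I_k(h)\big)}{k^\nu}>0\Big\}.
\]
For trivial $E$ this is the \textbf{generalized Kodaira dimension}
$\kappa(X,K_X+L,h)$ of Zhou and Zhu \cite{ZZ}. For projective $X$, its maximum
over all $E$ is the \textbf{generalized numerical Kodaira dimension}
$\kappa_\sigma(X,K_X+L,h)$. Trivial $(L,h)$ gives $\kappa(X,K_X)$ and
$\kappa_\sigma(X,K_X)$. We keep the letters $L$ and $h$ for restrictions and
pull-backs. On a fiber $F$ the ideals are always those of the restricted
metric $h|_F$, and both dimensions are $-\infty$ if $h|_F\equiv+\infty$.

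\subsection{Subadditivity of generalized numerical Kodaira dimension}

Subadditivity rests on extending sections from a fiber with a twist that does
not depend on their degree.

\begin{theorem}\label{ext}
Let $f:X\to Y$ be an algebraic fiber space, $y$ a regular value and $F=X_y$.
There is a line bundle $G$ on $Y$, depending only on $f$ and $y$, with the
following property. Let $(L,h)$ be semi-positive on $X$, let $k\geq2$ be such
that $kL$ is a line bundle, and assume that $h^0(X_b,k(K_{X_b}+L))$ is constant
for $b$ in a Zariski neighborhood of $y$. Then every section of
$k(K_F+L)\otimes\mathcal I_k(h|_F)$ on $F$ extends to a section of
$(k(K_{X/Y}+L)+f^*G)\otimes\mathcal I_k(h)$ on $X$.
\end{theorem}

This is the part of \cite[Lemma 2.4]{HZ} that subadditivity needs; see also
\cite{Deng}. That lemma allows $X$ to be K\"ahler and takes $G$ independent of
$f$, two refinements that we do not reprove. Counting sections then gives the
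first main theorem of \cite{HZ}. \emph{Very general} means outside a countable
union of proper analytic subsets, so the conclusion holds in particular for
almost every fiber.

\begin{theorem}[\textbf{Main Theorem 1}, {\cite[Theorem 1.3]{HZ}}]\label{main1}
Let $f:X\to Y$ be an algebraic fiber space and $L$ a $\mathbb Q$-line bundle on
$X$ with a semi-positive singular metric $h$. For a very general fiber $F$,
\begin{align}
 \kappa_\sigma(X,K_X+L,h)&\geq\kappa_\sigma(F,K_F+L,h|_F)+\kappa(Y,K_Y),
 \label{first}\\
 \kappa_\sigma(X,K_X+L,h)&\geq\kappa(F,K_F+L,h|_F)+\kappa_\sigma(Y,K_Y).
 \label{second}
\end{align}
\end{theorem}

The arguments of \cite{HZ,Deng} start from the theorem that the relative
$k$-Bergman metric is semi-positive and extends across the singular fibers
\cite{BP08,BP10,PT}. The shortest routes to this positivity that we know use
either $L^2$ extension with the optimal constant \cite{GZ,HPS}, or all fiber
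powers of $f$ together with a characterization of psh functions \cite{DWZZ}.
In addition, \cite{HZ} uses the coherence of $\mathcal I_k(h)$, obtained from
strong openness and equisingular approximation, and a restriction formula for
$\mathcal I_k(h)$ on almost every fiber.

We need none of these results. To extend a section $s$, we first extend
$s\boxtimes\dots\boxtimes s$ to the $(k-1)$-fold fiber product over an affine
open subset of $Y$. Its restriction to the diagonal is a holomorphic section,
so it defines a psh weight for free. With this weight $s$ has an extension $u$
such that the fiber integral of $|u|^{2/k}h$ lies in $L^{k/2}$ of the base.
Because this exponent grows with $k$, the mean value inequality bounds the
poles of $u$ independently of $k$. No fiber product is compactified or
resolved.

Fiber products were introduced in this subject by Viehweg \cite{Vie}. Popa and
Schnell \cite{PS} combined them with a generation theorem whose twist is linear
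in $k$, and analytic versions appear in \cite{Ber,DWZZ}. Lemmas \ref{lp},
\ref{diag} and \ref{growth} are essentially known; we credit them where they
occur and prove them in full. The choice of weight just described and its
combination with the pole estimate of Lemma \ref{pole} are, to our knowledge,
new.

\subsection{Generalized Iitaka fibration}

Now let $X$ be any compact connected complex manifold and $L$ a line bundle.
Put $S_k=H^0(X,k(K_X+L)\otimes\mathcal I_k(h))$. If $S_k\neq0$, let
$\Phi_k:X\dashrightarrow Y_k$ be the meromorphic map defined by $S_k$, onto its
image. A \textbf{representative} of $\Phi_k$ is a holomorphic map
$f^\flat:X^\flat\to Y^\flat$ induced by $\Phi_k$ on smooth modifications of $X$
and $Y_k$, with $Y^\flat$ projective. The metric $h$ has \textbf{analytic
singularities} if locally $\varphi=c\log\sum|g_i|^2+O(1)$ with $c>0$ and
finitely many holomorphic $g_i$.

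\begin{theorem}[\textbf{Main Theorem 2}, {\cite[Theorem 1.5]{HZ}}]\label{main2}
Suppose that $h$ is semi-positive with analytic singularities and that
$\kappa(X,K_X+L,h)\geq0$. For all large $k$ with $S_k\neq0$, every
representative $f^\flat:X^\flat\to Y^\flat$ of $\Phi_k$ is a fiber space with
$\dim Y^\flat=\kappa(X,K_X+L,h)$, and its very general fiber $F$ satisfies
$\kappa(F,K_F+L,h|_F)=0$.
\end{theorem}

Like \cite{HZ}, we follow the classical rank-one argument of
\cite[Theorem 1.11]{Mori}. The saving lies in its preparation. A count of
Taylor coefficients replaces Okounkov bodies and algebraic reduction. The
connectedness of the fibers comes out of the rank-one argument itself, so no
integral closedness statement is needed.

Section \ref{prelim} contains the analytic lemmas. Theorems \ref{ext} and
\ref{main1} are proved in Section \ref{proofs}, and Theorem \ref{main2} in
Section \ref{iitaka}.

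\section{Preliminaries}\label{prelim}

Fix $f$ and $y$ as in Theorem \ref{ext}; we may assume $m=\dim Y\geq1$. Choose
rational functions $t_1,\dots,t_m$ on $Y$ that are local coordinates centered
at $y$. Choose an effective ample divisor $D$ avoiding $y$, with support so
large that $f$ is smooth over the affine variety $Y^\circ=Y\setminus D$, and
$t:Y^\circ\to\mathbb C^m$ is an \'etale morphism with $t^{-1}(0)=\{y\}$. Put
\[
 X^\circ=f^{-1}(Y^\circ),\qquad
 \mu=\prod_{j=1}^m\frac{\sqrt{-1}\,dt_j\wedge d\bar t_j}{(1+|t_j|^2)^2}.
\]
Let $dV$ be a smooth volume form on $Y$, let $\sigma$ be the canonical section
of $\mathcal O(D)$, and let $|\sigma|$ be its length in a smooth metric. The
$t_j$ and $(dt_1\wedge\dots\wedge dt_m)^{-1}$ are rational and regular on
$Y^\circ$, so $dV/\mu$ is bounded by a constant times a power of $1/|\sigma|$.
After replacing $D$ by a multiple we have
\begin{equation}\label{mu}
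 |\sigma|\,dV\leq C\mu\quad\text{on }Y^\circ.
\end{equation}
We shall prove Theorem \ref{ext} with $G=\mathcal O(3D)$.

Throughout this section, $k\geq2$, $(L,h)$ is semi-positive and $kL$ is a line
bundle. Line bundles are algebraic and sections are holomorphic. For a section
$s$ of $a(K_W+L)$ on a compact manifold $W$, we write
\[
 q(s)=\int_W|s|^{2/a}h,
\]
the exponent being always determined by the degree $a$ of the section. Thus
$q(s)<\infty$ exactly when $s$ has values in $\mathcal I_a(h)$. A
\emph{family} is a smooth projective morphism $Z\to Y^\circ$ with connected
fibers. For a section $U$ of $a(K_{Z/Y}+L)$ put $q_b(U)=q(U|_{Z_b})$. By
Fubini's theorem, $\int_Z|U|^{2/a}h\,\mu=\int_{Y^\circ}q_b(U)\,\mu$.

\subsection{Extension over an affine base}

Our only input from $L^2$ theory is the following.

\begin{theorem}[Ohsawa--Takegoshi {\cite[p.~200]{OT}}]\label{ot}
Let $\psi$ be psh and $\tau$ holomorphic on a Stein manifold $\Omega$, with
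$d\tau\neq0$ along $\Omega'=\tau^{-1}(0)$. For each holomorphic top form $g$ on
$\Omega'$ with $\int_{\Omega'}|g|^2e^{-\psi}<\infty$, there is a holomorphic
top form $\tilde g$ on $\Omega$, equal to $g\wedge d\tau$ along $\Omega'$, with
\[
 \int_\Omega\frac{|\tilde g|^2e^{-\psi}}{(1+|\tau|^2)^2}
 \leq1620\pi\int_{\Omega'}|g|^2e^{-\psi}.
\]
\end{theorem}

\begin{corollary}\label{l2}
Let $Z\to Y^\circ$ be a family and $(P,h_P)$ a semi-positive line bundle on
$Z$. Every $s\in H^0(Z_y,K_{Z_y}+P)$ with $\int_{Z_y}|s|^2h_P<\infty$ has an
extension $U\in H^0(Z,K_{Z/Y}+P)$ with
$\int_Z|U|^2h_P\,\mu\leq C_0\int_{Z_y}|s|^2h_P$, where $C_0$ depends only
on $m$.
\end{corollary}

\begin{proof}
Take an affine open set $\Omega\subset Z$ meeting $Z_y$, so small that $P$ is
trivial on it and the manifolds $\Omega_j=\Omega\cap\{t_{j+1}=\dots=t_m=0\}$
are connected. Write $h_P=e^{-\psi}$. For $j=1,\dots,m$, extend from
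$\Omega_{j-1}$ to $\Omega_j$ by Theorem \ref{ot}, with $\tau=t_j$ and weight
$\psi+2\sum_{i<j}\log(1+|t_i|^2)$. This gives $U$ on $\Omega$ with the stated
estimate. As $h_P$ is locally bounded below, $U$ is locally $L^2$ on $Z$, and
so extends across $Z\setminus\Omega$.
\end{proof}

The next lemma is a form of the $L^{2/k}$ extension theorem of Berndtsson and
P\u aun \cite{BP10}, and the proof is a version of their iteration.

\begin{lemma}\label{lp}
Let $Z\to Y^\circ$ be a family and $U_0\in H^0(Z,k(K_{Z/Y}+L))$. If
$s=U_0|_{Z_y}$ satisfies $0<q(s)<\infty$, then $s$ has an extension $U$ to $Z$
with $\int_{Y^\circ}q_b(U)\,\mu<\infty$.
\end{lemma}

\begin{proof}
Put $\theta=1-1/k$ and $C=C_0\,q(s)$. Given an extension $U_j$ of $s$, equip
\begin{equation}\label{P}
 P=(k-1)(K_{Z/Y}+L)+L
\end{equation}
with the semi-positive metric $h_P=|U_j|^{-2\theta}h$. Then
$\int_{Z_y}|s|^2h_P=q(s)$, so Corollary \ref{l2} gives an extension $U_{j+1}$
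with $\int_Z|U_{j+1}|^2|U_j|^{-2\theta}h\,\mu\leq C$.

Choose a continuous metric $h_0$ on $L$ so small that
$\int_Z|U_0|^{2/k}h_0\,\mu\leq C$; no curvature condition is imposed on it. Put
$h_j=h^{1-\theta^j}h_0^{\theta^j}$, so that $h_{j+1}=h^{1/k}h_j^\theta$. By
H\"older's inequality and induction,
\[
 \int_Z|U_{j+1}|^{2/k}h_{j+1}\,\mu\leq
 \Big(\int_Z|U_{j+1}|^2|U_j|^{-2\theta}h\,\mu\Big)^{1/k}
 \Big(\int_Z|U_j|^{2/k}h_j\,\mu\Big)^{\theta}\leq C.
\]
Since $h_j\geq\min(h,h_0)$, the mean value inequality shows that the $U_j$ are
locally uniformly bounded. A subsequence converges to an extension $U$ of $s$.
As $h_j\to h$, Fatou's lemma gives $\int_Z|U|^{2/k}h\,\mu\leq C$.
\end{proof}

\subsection{Two elementary estimates}

The first estimate concerns a single fiber. It combines the Fubini argument for
the product property of Bergman kernels in \cite[\S2]{DWZZ} with a dimension
bound as in \cite[Lemma 2.7]{ZZ}. For the latter we use an Auerbach basis, as
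is also done in \cite[\S2]{FX}.

\begin{lemma}\label{diag}
Let $W$ be a projective manifold and $N\geq h^0(W,k(K_W+L))$. Let $U$ be a
section of $(k(K_W+L))^{\boxtimes r}$ on $W^r$ with $q(U)<\infty$ for the
product metric. Its restriction $v\in H^0(W,rk(K_W+L))$ to the diagonal
satisfies $q(v)^r\leq N^rq(U)$.
\end{lemma}

\begin{proof}
Consider the vector space of sections $s$ of $k(K_W+L)$ with $q(s)<\infty$. The
subset $\{q\leq1\}$ spans it, is bounded, and is closed by Fatou's lemma.
Choose a basis $(e_i)$ in this compact subset whose determinant has maximal
modulus. By Cramer's rule, every element of the subset has coordinates of
modulus at most $1$. Put $B=\sum|e_i|^{2/k}$. Then $\int_WBh\leq N$ and, since
$2/k\leq1$, we have $|s|^{2/k}\leq q(s)B$ whenever $q(s)<\infty$.

Apply this to $U(\cdot,x')$ for almost every $x'\in W^{r-1}$, and integrate in
$x'$. We get $q(U(x_1,\cdot))\leq q(U)B(x_1)$ for every $x_1\in W$. By
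induction on $r$,
\[
 |U(x_1,\dots,x_r)|^{2/k}\leq q(U)\,B(x_1)\cdots B(x_r).
\]
Hence $|v|^{2/(rk)}\leq q(U)^{1/r}B$, and we integrate against $h$.
\end{proof}

The second estimate takes care of all fibers over $D$, however singular they
are and whatever their dimension.

\begin{lemma}\label{pole}
If $u\in H^0(X^\circ,k(K_{X/Y}+L))$ and
$\int_{Y^\circ}q_b(u)^{k/2}\mu<\infty$, then $\sigma^3u$ extends to a section
of $(k(K_{X/Y}+L)+3f^*D)\otimes\mathcal I_k(h)$ on $X$.
\end{lemma}

\begin{proof}
Put $w=\sigma u$. For an open set $T\subset Y^\circ$, H\"older's inequality and
\eqref{mu} give
\begin{equation}\label{mass}
 \int_{f^{-1}(T)}|w|^{2/k}h\,dV=\int_T|\sigma|^{2/k}q_b(u)\,dV
 \leq C\operatorname{vol}(T)^{1-2/k}.
\end{equation}
On the left, $dV$ acts as a smooth metric on the summand $-f^*K_Y$ of
$K_{X/Y}$. So near any point of $X$, in local frames, the integrand is at least
a positive constant times $|w|^{2/k}d\lambda$, where $\lambda$ is Lebesgue
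measure.

Let $E$ be a component of $f^{-1}(D)$. Take $x\in E$ such that the reduced
divisor $f^{-1}(D)$ is smooth at $x$ and the variety $f(E)$ is smooth at
$f(x)$. This excludes only a set of codimension at least two in $X$. Choose
coordinates $z$ at $x$ and $\zeta$ at $f(x)$ with $f^{-1}(D)=\{z_1=0\}$ and
$f(E)\subset\{\zeta_1=0\}$. Then $|\zeta_1\circ f|\leq C|z_1|$.

For $z$ near $x$ with $\varepsilon=|z_1|>0$, let $\Delta\subset X^\circ$ be the
polydisc centered at $z$ with radii $(\varepsilon/2,\rho,\dots,\rho)$, where
$\rho>0$ is small and fixed. Its image lies in a tube
$\{|\zeta_1|<2C\varepsilon\}$ of volume $O(\varepsilon^2)$. The mean value
inequality and \eqref{mass} give
\[
 |w(z)|^{2/k}\leq C'\varepsilon^{-2}\int_\Delta|w|^{2/k}d\lambda
 \leq C''\varepsilon^{-2}\varepsilon^{2-4/k}=C''|z_1|^{-4/k}.
\]
Thus $z_1^2w$ is bounded near $x$, and so is $\sigma^2w$. By the extension
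theorems of Riemann and Hartogs, $\sigma^2w=\sigma^3u$ is holomorphic on $X$.
It has values in $\mathcal I_k(h)$ by \eqref{mass} with $T=Y^\circ$.
\end{proof}

\section{Proof of Theorem \ref{ext} and Theorem \ref{main1}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{ext}]
Let $s\neq0$ be a section of $k(K_F+L)$ with $q(s)<\infty$. By Grauert's base
change theorem \cite[III.12.9]{Har}, and because $Y^\circ$ is affine, $s$ has
some extension $u_0$ to $X^\circ$.

Let $Z\to Y^\circ$ be the fiber product of $k-1$ copies of $X^\circ$, with
projections $p_i$. It is a family with $K_{Z/Y}=\sum p_i^*K_{X/Y}$, and we
equip it with $(\sum p_i^*L,\prod p_i^*h)$. The section
$u_0^{\boxtimes(k-1)}$ extends $s^{\boxtimes(k-1)}$, and
$q(s^{\boxtimes(k-1)})=q(s)^{k-1}<\infty$. Lemma \ref{lp} therefore gives an
extension $U$ of $s^{\boxtimes(k-1)}$ with $q_b(U)\in L^1(\mu)$. Let
\[
 v\in H^0\big(X^\circ,k(k-1)(K_{X/Y}+L)\big)
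\]
be the restriction of $U$ to the diagonal, so that $v|_F=s^{k-1}$. The numbers
$h^0(X_b,k(K_{X_b}+L))$ are bounded on $Y^\circ$ by semicontinuity. Hence Lemma
\ref{diag}, applied on almost every fiber, yields
\begin{equation}\label{v}
 q_b(v)^{k-1}\in L^1(\mu).
\end{equation}

Now equip the bundle \eqref{P}, formed on $X^\circ$, with the semi-positive
metric $h_P=|v|^{-2/k}h$. Since $\int_F|s|^2h_P=q(s)$, Corollary \ref{l2} gives
an extension $u\in H^0(X^\circ,k(K_{X/Y}+L))$ of $s$ with
\begin{equation}\label{J}
 J(b):=\int_{X_b}|u|^2|v|^{-2/k}h\in L^1(\mu).
\end{equation}
H\"older's inequality on $X_b$ gives $q_b(u)^k\leq J(b)\,q_b(v)^{k-1}$. By
\eqref{v}, \eqref{J} and the Cauchy--Schwarz inequality,
$q_b(u)^{k/2}\in L^1(\mu)$. Since $\sigma(y)\neq0$, Lemma \ref{pole} shows that
$\sigma^3u$ is the required extension.
\end{proof}

To add growth orders defined by upper limits, we need one of the two sequences
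to grow regularly. The lemma below provides this. For projective manifolds it
is contained in \cite{KK}; we prove it by Siegel's counting argument
\cite{Sie}.

\begin{lemma}\label{growth}
Let $M$ be a holomorphic line bundle on a compact connected complex manifold
$W$. Let $\bigoplus R_k\subset\bigoplus H^0(W,kM)$ be a graded subalgebra with
$R_k\neq0$ for some $k>0$, and let $d$ be the largest dimension of the image of
the map defined by any $R_k$. There are an integer $c\geq1$ and a constant $C$
such that
\[
 \dim R_{ck}\geq k^d/d!\quad\text{and}\quad\dim R_k\leq Ck^d
 \qquad\text{for all }k\geq1.
\]
\end{lemma}

\begin{proof}
We may assume $n=\dim W\geq1$. Choose $c$, sections $u_0,\dots,u_d\in R_c$ and
a point $x$ with $u_0(x)\neq0$, such that the $z_i=u_i/u_0$, $1\leq i\leq d$,
are part of a coordinate system near $x$. The monomials of degree $k$ in the
$u_i$ are linearly independent, which gives the lower bound.

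Let $0\neq u\in R_{ck}$. The functions $z_1,\dots,z_d$ and $u/u_0^k$ are
quotients of elements of $R_{ck}$, so by maximality of $d$ their differentials
are dependent. Thus near $x$ the function $u/u_0^k$ depends only on
$z_1,\dots,z_d$. Take a Hermitian form $\omega$ with
$\partial\bar\partial\omega^{n-1}=0$; a K\"ahler form will do for projective
$W$, and one always exists by \cite{Gau}. Lelong's inequality and the
Poincar\'e--Lelong formula give
\[
 \operatorname{ord}_xu\leq C_1\int_{\operatorname{div}u}\omega^{n-1}
 =C_1ck\int_Wc_1(M)\wedge\omega^{n-1}\leq C_2k.
\]
So elements of $R_{ck}$ are determined by Taylor polynomials of degree at most
$C_2k$ in $d$ variables, and $\dim R_{ck}\leq Ck^d$. Finally, if
$0\neq w\in R_k$, multiplication by $w^{c-1}$ embeds $R_k$ in $R_{ck}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Fix an ample line bundle $H$ on $X$ with a smooth positive metric $h_H$. By
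semicontinuity, a very general regular value $y$ satisfies the constancy
assumption of Theorem \ref{ext} for all the bundles $k(K_{X/Y}+L)+lH$ with
$k_0\mid k$ and $l\geq0$. Fix such a $y$, with its fiber $F$ and its line
bundle $G$. For a line bundle $A$ on $Y$ put
\[
 \alpha(k,l)=h^0\big(F,(k(K_F+L)+lH)\otimes\mathcal I_k(h|_F)\big),\qquad
 \beta(k,A)=h^0(Y,kK_Y+A).
\]
Multiplication by the $(c-1)$-st power of a nonzero section shows that
\begin{equation}\label{mono}
 \alpha(ck,cl)\geq\alpha(k,l),\qquad\beta(ck,cA)\geq\beta(k,A)\qquad(c\geq1).
\end{equation}

For $k\geq2$, apply Theorem \ref{ext} to $(L+\frac lkH,\,h\,h_H^{l/k})$. A
basis of the space counted by $\alpha(k,l)$ extends to sections $u_i$ on $X$.
These remain linearly independent on all fibers near $F$. Therefore a relation
$\sum u_i\,f^*\xi_i=0$ with $\xi_i\in H^0(Y,kK_Y+A)$ forces every $\xi_i$ to
vanish near $y$, hence identically. This proves
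\begin{equation}\label{count}
 h^0\big(X,(k(K_X+L)+lH+f^*(G+A))\otimes\mathcal I_k(h)\big)
 \geq\alpha(k,l)\,\beta(k,A).
\end{equation}
In each of \eqref{first} and \eqref{second} we may assume that neither term on
the right is $-\infty$.

For \eqref{first}, let $d=\kappa(Y,K_Y)$. Lemma \ref{growth} gives $c$ with
$\beta(ck,0)\geq k^d/d!$ for all $k$. Every line bundle on $F$ embeds in some
$lH|_F$, so we can fix $l$ such that $\alpha(k,l)$ has growth order
$\kappa_\sigma(F,K_F+L,h|_F)$. By \eqref{mono}, the left side of \eqref{count}
for the triple $(ck,cl,0)$ is at least $\alpha(k,l)\,k^d/d!$. The twist
$clH+f^*G$ does not depend on $k$, so \eqref{first} follows.

For \eqref{second}, let $d=\kappa(F,K_F+L,h|_F)$. Lemma \ref{growth} gives a
multiple $c$ of $k_0$ with $\alpha(ck,0)\geq k^d/d!$ for all $k$. Fix $A$ such
that $\beta(k,A)$ has growth order $\kappa_\sigma(Y,K_Y)$. The left side of
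\eqref{count} for the triple $(ck,0,cA)$ is at least $\beta(k,A)\,k^d/d!$, and
\eqref{second} follows.
\end{proof}

\begin{remark}
The twist $f^*(G+cA)$ in the last paragraph comes from $Y$. So the proof also
gives the horizontal refinement of \eqref{second} noted in \cite{HZ}, in which
only such twists are allowed in the definition of the left side.
\end{remark}

\section{Proof of Theorem \ref{main2}}\label{iitaka}

\begin{proof}
\emph{The dimension of the base.} Let $\Gamma$ be the semigroup of all $a>0$
with $S_a\neq0$. For $a,j\in\Gamma$ we have
$\mathbb C(Y_a)\subset\mathbb C(Y_{a+j})$ inside the field of meromorphic
functions on $X$. The latter is finitely generated \cite[Theorem 3.1]{Ueno},
and hence so is its subfield $Q=\bigcup_a\mathbb C(Y_a)$. Thus
$Q=\mathbb C(Y_a)$ for some $a$. Every large $k\in\Gamma$ satisfies
$k-a\in\Gamma$, and so $\mathbb C(Y_k)=Q$. For such $k$ the dimension of $Y_k$
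is maximal, and Lemma \ref{growth} gives $\dim Y^\flat=\kappa(X,K_X+L,h)$.

\emph{Reduction to line bundles.} Pulling back $L$-valued pluricanonical forms
by a modification of manifolds is bijective, by Hartogs' theorem, and preserves
the integrals $q$, by change of variables. Also, a modification of $X^\flat$
induces one on the general fiber. By Hironaka's theorem we may therefore assume
that $X=X^\flat$ and that $\varphi=\sum\lambda_i\log|g_i|^2+O(1)$, where the
$g_i$ are local equations of the components $D_i$ of a simple normal crossing
divisor. Write $f=f^\flat$. A germ $g$ lies in $\mathcal I_a(h)$ exactly when
$\operatorname{ord}_{D_i}g>a(\lambda_i-1)$ for all $D_i$ through its base
point. So
\[
 M_a=a(K_X+L)\otimes\mathcal I_a(h)
\]
is a line bundle. A general fiber $F$ is smooth and transverse to all strata of
$\sum D_i$, and then $M_a|_F=a(K_F+L)\otimes\mathcal I_a(h|_F)$ for every $a$.

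\emph{The direct images have rank at most one.} Let $A$ be the pull-back of
$\mathcal O_{Y_k}(1)$ to $Y^\flat$. It is big, and it is generated by the
sections $\xi_i$ that correspond to a basis $(s_i)$ of $S_k$. The quotients
$s_i/f^*\xi_i$ glue to a nonzero holomorphic section $e$ of $M_k-f^*A$.
Multiplication by $e^j$ gives an embedding
\[
 H^0(Y^\flat,f_*M_a\otimes A^{j})=H^0(X,M_a+jf^*A)\hookrightarrow S_{a+jk}.
\]
So any two sections on the left are proportional over
$Q=\mathbb C(Y^\flat)$. Since $A$ is big, Kodaira's lemma and Serre's theorem
show that for suitable $j$ these sections generate the coherent sheaf
$f_*M_a\otimes A^j$ at a general point. Hence
$\operatorname{rank}f_*M_a\leq1$. By generic base change, a very general fiber
$F$ satisfies $h^0(F,M_a|_F)\leq1$ for all $a$.

\emph{The fibers.} For dimension reasons, $e$ does not vanish identically on
any component of a general fiber $F$. Multiplying $e^j|_F$ by locally constant
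functions, we find for very general $F$ and all $j\geq1$ that
\[
 1\leq\#\{\text{components of }F\}\leq h^0(F,M_{jk}|_F)\leq1.
\]
Thus $F$ is connected and $\kappa(F,K_F+L,h|_F)=0$. As $Y^\flat$ is normal,
Stein factorization shows that every fiber of $f^\flat$ is connected.
\end{proof}

\end{document}
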